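\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\U}{\mathcal U}
\newcommand{\Rt}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\argmax}{arg\,max}

\title[Rankin constants in dimensions six and seven]
{On maxima of Rankin and Berg\'e--Martinet invariants in dimensions up to eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $d_k(L)$ be the least Gram determinant of a rank-$k$ sublattice of
a lattice $L\subset\R^n$, and let
$\gamma_{n,k}(L)=d_k(L)/(\det L)^{k/n}$. Rankin's constant
$\gamma_{n,k}$ is the maximum of this invariant. We show that, up to
similarity,
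\[
 \argmax_L\gamma_{6,3}(L)=\{E_6,E_6^*\},\qquad
 \argmax_L\gamma_{7,2}(L)=\argmax_L\gamma_{7,3}(L)=E_7,
\]
so that $\gamma_{6,3}=4/\sqrt3$, $\gamma_{7,2}=3\cdot2^{-2/7}$ and
$\gamma_{7,3}=2^{11/7}$. For the Berg\'e--Martinet constants, which are
the maxima of $(d_k(L)d_k(L^*))^{1/2}$, we obtain
\[
 \gamma'_{5,2}=\sqrt3,\qquad \gamma'_{6,3}=4/\sqrt3,\qquad
 \gamma'_{7,2}=\sqrt6,\qquad \gamma'_{7,3}=2\sqrt2.
\]
These were the remaining unknown constants of both families with
$n\le8$. The problem posed by Rankin (\cite{Rankin}, 1953) is thus
solved in every dimension up to eight.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Main results and background}
Write $\det M$ for the Gram determinant of a Euclidean lattice $M$.
Given a lattice $L$ of rank $n$, with dual $L^*$, let $d_k(L)$ be the
minimum of $\det M$ over the sublattices $M\subset L$ of rank $k$.
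The Rankin and Berg\'e--Martinet invariants of $L$ are
\begin{equation}\label{eq:def}
 \gamma_{n,k}(L)=\frac{d_k(L)}{(\det L)^{k/n}},\qquad
 \gamma'_{n,k}(L)=\bigl(d_k(L)\,d_k(L^*)\bigr)^{1/2}.
\end{equation}
Both depend only on the similarity class of $L$. Their suprema are
denoted by $\gamma_{n,k}$ and $\gamma'_{n,k}$, and are unchanged when
$k$ is replaced by $n-k$. For $k=1$ we write $\gamma(L)$, $\gamma'(L)$,
$\gamma_n$ and $\gamma_n'$; thus $\gamma_n$ is Hermite's constant.

We begin with the middle rank in dimension six.
\begin{theorem}[Maxima of the 6d Rankin invariant]\label{thm:six}
Every lattice $L$ of rank six satisfies
\[
 \gamma_{6,3}(L)\le\frac4{\sqrt3}.
\]
The bound is attained exactly by the lattices similar to $E_6$ or $E_6^*$.
\end{theorem}

In dimension seven, one lattice is optimal for both ranks.
\begin{theorem}[Maxima of the 7d Rankin invariants]\label{thm:seven}
Every lattice $L$ of rank seven satisfies
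\[
 \gamma_{7,2}(L)\le3\cdot2^{-2/7},\qquad \gamma_{7,3}(L)\le2^{11/7}.
\]
Each bound is attained exactly by the lattices similar to $E_7$.
\end{theorem}

The third result treats a lattice together with its dual.
\begin{theorem}[Berg\'e--Martinet constants]\label{thm:BM}
One has
\[
 \gamma'_{5,2}=\sqrt3,\qquad \gamma'_{6,3}=\frac4{\sqrt3},\qquad
 \gamma'_{7,2}=\sqrt6,\qquad \gamma'_{7,3}=2\sqrt2.
\]
These values are attained by $D_5$, $E_6$, $E_7$ and $E_7$, respectively.
\end{theorem}

Hermite's constant has been known for $n\le8$ since the work of
Korkine--Zolotareff~\cite{KZ} and Blichfeldt~\cite{Bl}.
Rankin~\cite{Rankin} introduced $\gamma_{n,k}$ and proved that
$\gamma_{4,2}=3/2$. These constants govern the smallest height of a
rational point on a Grassmannian (Thunder~\cite{Thunder}) and the
quality of blockwise lattice reduction
(Gama--Howgrave-Graham--Koy--Nguyen~\cite{GHKN}). The theory of their
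local maxima is due to Coulangeon~\cite{Coul}; see also
Martinet~\cite{Mar}.

The dual constants were introduced by Berg\'e--Martinet~\cite{BM}, who
found $\gamma_n'$ for $n\le4$. Poor--Yuen~\cite{PY} determined
$\gamma'_5$, $\gamma'_6$ and $\gamma'_7$. From these values,
Sawatani--Watanabe--Okuda~\cite{SWO} deduced both constants for
$(n,k)=(6,2)$, $(8,2)$, $(8,3)$ and $(8,4)$. Very recently,
Li~\cite{Li} proved that $\gamma_{5,2}=2^{4/5}$, with $D_5^*$ as an
optimal lattice. We use Li's theorem in both dimensions six and seven.

For the other pairs with $n\le8$, to our knowledge only bounds were
available; see~\cite{SWO}, Oggier--Liu--Liu~\cite{OLL}, and
Chew--Oggier~\cite{CO}. For instance, inserting the known values,
including Li's, into Rankin's inequality \eqref{eq:hyperplane} gives
$2.309<\gamma_{6,3}<2.365$ and $2.461<\gamma_{7,2}<2.536$.
Theorems~\ref{thm:six}--\ref{thm:BM} supply the entries marked
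$\dagger$ in the following table, which covers all $2\le k\le n/2$
with $n\le8$.
\[
\renewcommand{\arraystretch}{1.35}
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|ccccccccc}
 (n,k)&(4,2)&(5,2)&(6,2)&(6,3)&(7,2)&(7,3)&(8,2)&(8,3)&(8,4)\\ \hline
 \gamma_{n,k}&\frac32&2^{4/5}&3^{2/3}&\frac4{\sqrt3}\,^\dagger
   &\frac3{2^{2/7}}\,^\dagger&2^{11/7}\,{}^\dagger&3&4&4\\
 \gamma'_{n,k}&\frac32&\sqrt3\,^\dagger&2&\frac4{\sqrt3}\,^\dagger
   &\sqrt6\,^\dagger&2\sqrt2\,^\dagger&3&4&4
\end{array}
\]

\subsection{Lattices, duality and perfect forms}\label{subsec:prelim}
For a primitive sublattice $M\subset L$, identify $L/M$ with the
orthogonal projection of $L$ onto $M^\perp$. Then
$(L/M)^*=L^*\cap M^\perp$ and $\det L=\det M\cdot\det(L/M)$. Hence
\begin{equation}\label{eq:duality}
 d_k(L)=\det L\cdot d_{n-k}(L^*),\qquad
 \gamma_{n,k}(L)=\gamma_{n,n-k}(L^*).
\end{equation}
A sublattice of rank $l>k$ and determinant $d_l(L)$ gives Rankin's
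inequality
\begin{equation}\label{eq:section}
 d_k(L)\le\gamma_{l,k}\,d_l(L)^{k/l}.
\end{equation}
By \eqref{eq:duality}, its case $l=n-1$ reads
\begin{equation}\label{eq:hyperplane}
 \gamma_{n,k}(L)\le\gamma_{n-1,k}\,\gamma(L^*)^{k/(n-1)}.
\end{equation}

From the works cited above we take the values
\begin{equation}\label{eq:known}
\begin{gathered}
 \gamma_2^2=\tfrac43,\quad\gamma_3^3=2,\quad\gamma_4^4=4,\quad
 \gamma_5^5=8,\quad
 (\gamma_3')^2=\tfrac32,\quad(\gamma_4')^2=(\gamma_5')^2=2,\\
 \gamma_{4,2}=\tfrac32,\qquad\gamma_{6,2}=3^{2/3},\qquad
 \gamma_{5,2}=\gamma_{5,3}=2^{4/5}.
\end{gathered}
\end{equation}
The last of these is Li's theorem. Since \cite{Li} is a recent preprint,
a proof is included in Appendix~\ref{app:five}.

The root lattices $A_2\subset A_3\subset D_4\subset D_5\subset E_6\subset E_7$
have $d_1=2$ and determinants $3,4,4,4,3,2$. By \eqref{eq:known}, the
first four determinants are the least possible when $d_1\ge2$.
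Each of $D_5$, $E_6$ and $E_7$ therefore has $d_2=3$ and
$d_3=d_4=d_5=4$. With \eqref{eq:duality}, this shows that the lattices
named in Theorems~\ref{thm:six}--\ref{thm:BM} attain the stated values.
We also record
\begin{equation}\label{eq:hermite}
\begin{aligned}
 \gamma(E_6)&=2\cdot3^{-1/6},&\gamma(E_6^*)&=4\cdot3^{-5/6},\\
 \gamma(E_7)&=2^{6/7},&\gamma(E_7^*)&=3\cdot2^{-6/7}.
\end{aligned}
\end{equation}

For a symmetric matrix $A$, put $A[x]=x^TAx$. A lattice, or its Gram
matrix, is \emph{perfect} if the matrices $xx^T$ formed from its
shortest nonzero vectors span all symmetric matrices. We need two
classical facts.

\smallskip\noindent
\textbf{(V)} (Voronoi~\cite{Vor}; see \cite[Chapter~7]{Mar}.)
Every positive definite matrix $Q$ is a nonnegative combination of the
matrices $xx^T$, where $x\in\Z^n$ runs over the minimal vectors of some
perfect form $P$.

\smallskip
Suppose that $Q$ is a Gram matrix of $L$. Write $P=B^TB$, and put
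$\Lambda=B\Z^n$ and $A=BQB^T$. Then (V) says that, up to isometry,
\begin{equation}\label{eq:voronoi}
 L=A^{1/2}\Lambda^*,\qquad L^*=A^{-1/2}\Lambda,\qquad
 A=\sum_r\alpha_r\,rr^T,\quad\alpha_r\ge0,
\end{equation}
where $r$ runs over unit vectors along the shortest vectors of $\Lambda$.

\smallskip\noindent
\textbf{(P)} (Korkine--Zolotareff~\cite{KZ}, Barnes~\cite{Barnes},
Jaquet-Chiffelle~\cite{JC}; see the tables in~\cite{CS}.)
Up to similarity, the only perfect lattice of rank three is $A_3$.
Those of rank five are $A_5$, $D_5$, and the lattice
$A_5^{+3}\subset A_5^*$ containing $A_5$ with index three.
For $n=6,7$, every perfect lattice $\Lambda$ of rank $n$ other than
$E_n$ and $E_n^*$ has $\gamma(\Lambda)<\gamma(E_n^*)$.

\smallskip
Beyond these inputs, every calculation below can be done by hand.

\subsection{Outline of the proof}
Suppose that $L$ is at least as good as $E_n$ for $(n,k)=(6,3)$ or
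$(7,2)$. In both cases, \eqref{eq:hyperplane} gives exactly
\[
 \gamma(L^*)\ge\gamma(E_n^*),
\]
the second largest Hermite invariant of a perfect lattice.

In Section~\ref{sec:local}, we deduce that $L$ is similar either to
$E_n$ or to $A^{1/2}E_n^*$, where $A$ lies in the cone spanned by the
matrices $rr^T$ of the roots of $E_n$. In Section~\ref{sec:six}, the
fourth moments of the shortest vectors of $E_6^*$ force $A$ to be
scalar. This is a quantitative form of Venkov's argument for local
optimality of spherical designs~\cite{Venkov}.

In Section~\ref{sec:pairs}, we show for $n=5,7$ that the bound
$|v||w|\le\gamma_n'$ can be met by \emph{orthogonal} nonzero vectors
$v\in L$ and $w\in L^*$. Passing to sections and projections then
gives the Berg\'e--Martinet constants in these dimensions.

In Section~\ref{sec:seven}, we exclude the whole cone for $(7,2)$.
Orthogonal pairs bound the total amount by which $A$ shortens the
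minimal vectors of $E_7^*$. Under that bound, two of these vectors span
a sublattice whose determinant is too small. The case $(7,3)$ follows
from the value of $\gamma'_{7,3}$, and its equality case follows from
the results for $(6,3)$ and $(7,2)$.

\section{Localization near the dual root lattices}\label{sec:local}
This section places a lattice with a dense dual in a single Voronoi
cone. Let $\Rt_n$ and $\U_n$ consist of unit vectors along the shortest
vectors of $E_n$ and $E_n^*$, respectively, with one vector chosen from
each antipodal pair. Thus $|\U_6|=27$, $|\U_7|=28$ and $|\Rt_7|=63$.

\begin{theorem}[Localization]\label{thm:local}
Let $n\in\{6,7\}$, and let $L$ be a lattice of rank $n$ with
$\gamma(L^*)\ge\gamma(E_n^*)$. Then $L$ is similar either to $E_n$ or
to $A^{1/2}E_n^*$, where
\begin{equation}\label{eq:cone}
 A=\sum_{r\in\Rt_n}\alpha_r\,rr^T,\qquad\alpha_r\ge0,\qquad\det A=1,
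\end{equation}
and $\frac1n\tr A\le\gamma(E_n)/\gamma(E_n^*)$.
\end{theorem}
\begin{proof}
Use \eqref{eq:voronoi}, and rescale $L$ so that $\det A=1$. Then
$\det L^*=\det\Lambda$, so $A^{-1}[r]\ge\gamma(L^*)/\gamma(\Lambda)$
for every $r$. Consequently,
\[
 n=\tr(A^{-1}A)=\sum_r\alpha_rA^{-1}[r]
 \ge\frac{\gamma(L^*)}{\gamma(\Lambda)}\tr A.
\]
The arithmetic--geometric mean inequality now gives
\[
 1\le\frac1n\tr A\le\frac{\gamma(\Lambda)}{\gamma(E_n^*)}.
\]
By (P), we may take $\Lambda=E_n$ or $\Lambda=E_n^*$. The first choice
is \eqref{eq:cone}. The second forces $\tr A=n$, hence $A=I$ and $L=E_n$.
\end{proof}

Two lemmas will be used to estimate $A$.

\begin{lemma}[Averaging identities]\label{lem:average}
Let $\mathcal S$ be $\U_6$, $\U_7$ or $\Rt_7$, let $n$ be its dimension,
and let $X$ be symmetric with $\tr X=0$. Every even polynomial of degree
at most four has the same mean on $\mathcal S$ as on the unit sphere.
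In particular, $X[e]$ has mean zero on $\mathcal S$, and
\begin{equation}\label{eq:design}
 \frac1{|\mathcal S|}\sum_{e\in\mathcal S}X[e]\,ee^T=\frac{2X}{n(n+2)},
 \qquad
 \frac1{|\mathcal S|}\sum_{e\in\mathcal S}X[e]^2=\frac{2\tr X^2}{n(n+2)}.
\end{equation}
Moreover, let $e\in\mathcal S$, let $H$ be its stabilizer in the Weyl
group $W(E_n)$, and let $\Pi$ be an orthogonal projector of rank $k$. Then
\begin{equation}\label{eq:stabilizer}
 \frac1{|H|}\sum_{h\in H}\tr(Xh\Pi h^{-1})=\frac{n\Pi[e]-k}{n-1}\,X[e].
\end{equation}
\end{lemma}
\begin{proof}
The Weyl group is transitive on the pairs $\pm e$. Its basic invariants
have degrees $2,5,6,\ldots$ for $E_6$ and $2,6,8,\ldots$ for $E_7$.
Every invariant polynomial of degree at most four is therefore constant
on the sphere. This proves the first assertion, and \eqref{eq:design}
consists of the usual spherical moments.

The group $H$ is $W(D_5)$, $W(E_6)$ or $W(D_6)$ in the three cases, and
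it acts irreducibly on $e^\perp$. The mean of $h\Pi h^{-1}$ is thus
\[
 \Pi[e]\,ee^T+\frac{k-\Pi[e]}{n-1}(I-ee^T).
\]
Pairing this matrix with $X$ gives \eqref{eq:stabilizer}.
\end{proof}

\begin{lemma}[The determinant identity]\label{lem:det}
Let $A$ be positive definite with $\det A=1$. Write $A=p(I+X)$ with
$p=\frac1n\tr A$, and let $x_1\ge\cdots\ge x_n$ be the eigenvalues of
$X$. Then
\begin{equation}\label{eq:logp}
 n\log p=\sum_{i=1}^n\kappa(x_i)x_i^2,\qquad
 \kappa(x)=\int_0^1\frac{t\,dt}{1+tx}.
\end{equation}
The function $\kappa$ decreases on $(-1,\infty)$, and
\[
 \kappa(-\tfrac12)<0.78,\qquad\kappa(-\tfrac13)<0.65,\qquad
 \kappa(\tfrac13)<0.42.
\]
\end{lemma}
\begin{proof}
We have $\sum x_i=0$, $n\log p=-\sum\log(1+x_i)$ and
$x^2\kappa(x)=x-\log(1+x)$. The three values are $4\log2-2$,
$9\log\frac32-3$ and $3-9\log\frac43$.
\end{proof}

\section{Local comparison and proof of the theorem in dimension six}
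\label{sec:six}
Here we prove Theorem~\ref{thm:six} through a statement about Hermite
invariants alone.

\begin{theorem}[Dense dual pairs]\label{thm:dualpair}
Let $L$ have rank six. If $\gamma(L)\ge\gamma(E_6^*)$ and
$\gamma(L^*)\ge\gamma(E_6^*)$, then $L$ is similar to $E_6$ or $E_6^*$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:local}, we may assume that $L=A^{1/2}E_6^*$ with
$\det A=1$. In the notation of Lemma~\ref{lem:det}, we have
$1\le p\le3^{2/3}/2$ by \eqref{eq:hermite}. Hence $g=1-1/p$ satisfies
\begin{equation}\label{eq:gsmall}
 0\le g<0.039.
\end{equation}
The hypothesis on $\gamma(L)$ gives $A[u]\ge1$, that is, $X[u]\ge-g$,
for all $u\in\U_6$.

The shortest vectors of $E_6^*$ have squared length $4/3$, and the inner
product $1/3$ occurs among them. For each $u\in\U_6$ we can thus choose
$u'\in\U_6$ with $(u\cdot u')^2=1/16$. Formula \eqref{eq:stabilizer}
with $e=u$ and $\Pi=u'u'^T$ gives $-\frac18X[u]\ge-g$. Therefore
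\[
 (X[u]+g)(8g-X[u])\ge0\qquad(u\in\U_6).
\]
Taking the mean and using \eqref{eq:design}, we get $\tr X^2\le192g^2$.

Since $\tr X=0$, each eigenvalue satisfies
$x_i^2\le\frac56\tr X^2\le160g^2<\frac14$. Lemma~\ref{lem:det} then gives
\[
 6g\le-6\log(1-g)=6\log p\le0.78\cdot192g^2\le150g^2.
\]
So $g=0$ or $g\ge0.04$. By \eqref{eq:gsmall}, $g=0$, and hence $A=I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Suppose that $\gamma_{6,3}(L)\ge4/\sqrt3$. By \eqref{eq:hyperplane} and
$\gamma_{5,3}=4^{2/5}$,
\[
 \gamma(L^*)\ge\bigl(4^{3/5}\,3^{-1/2}\bigr)^{5/3}=\gamma(E_6^*).
\]
Since $\gamma_{6,3}(L^*)=\gamma_{6,3}(L)$, the same bound holds for
$\gamma(L)$. By Theorem~\ref{thm:dualpair}, $L$ is similar to $E_6$ or
$E_6^*$. Both lattices have invariant $4/\sqrt3$.
\end{proof}

\section{Orthogonal pairs and Berg\'e--Martinet constants}\label{sec:pairs}
The aim of this section is Theorem~\ref{thm:BM}. Its main ingredient is
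the following choice of short vectors. Put $c_5=2$ and $c_7=3$.

\begin{theorem}[Short orthogonal pairs]\label{thm:pair}
Let $L$ have rank $n\in\{5,7\}$. There are nonzero vectors $v\in L$ and
$w\in L^*$ such that
\[
 v\cdot w=0,\qquad|v|^2|w|^2\le c_n.
\]
\end{theorem}

Without orthogonality, this is the theorem of Poor--Yuen~\cite{PY}.
The orthogonal problem is a Hermite problem on a flag variety, and
Meyer~\cite[Section~5]{Meyer} treats it for $n\le5$. As in
Barnes--Cohn~\cite{BC} and~\cite{PY}, we start from the trace pairing of
two perfect forms; the next lemma is essentially contained in~\cite{PY}.
A weighted count then produces an orthogonal pair with the same constant.

\begin{lemma}[The trace pairing]\label{lem:trace}
Let $P$ and $P'$ be perfect forms with minimum one in $n\in\{5,7\}$
variables. Then $\tr(PP')\ge n/c_n$.
\end{lemma}
\begin{proof}
Write $P=B^TB$ and $\Lambda=B\Z^n$. Suppose first that the automorphism
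group of $\Lambda$ acts irreducibly on $\R^n$. Averaging gives
$I=\sum\delta_www^T$ over the shortest vectors $w$ of $\Lambda^*$, with
$\delta_w\ge0$ and $\sum\delta_w=n/d_1(\Lambda^*)$. Each $B^Tw$ is a
nonzero integer vector, so
\[
 \tr(PP')=\sum_w\delta_wP'[B^Tw]\ge\frac n{d_1(\Lambda^*)}
 =\frac n{\gamma'(\Lambda)^2}.
\]
The lattices $A_5$, $D_5$, $A_5^{+3}$ and $E_7$ are invariant under
irreducible Weyl groups. Their values of $\gamma'(\Lambda)^2$ are
$2\cdot\frac56$, $2\cdot1$, $\frac43\cdot\frac32$ and $2\cdot\frac32$.
By (P) and symmetry in $P,P'$, the only case left is $n=7$ with neither
form of type $E_7$. There,
\[
 \tr(PP')\ge7(\det P\det P')^{1/7}\ge\frac7{\gamma(E_7^*)^2}>\frac73.
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Let $Q$ be a Gram matrix of $L$. Apply (V) twice to write
\[
 Q=\sum_i\alpha_ix_ix_i^T,\qquad P=\sum_j\beta_jz_jz_j^T,\qquad
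 \alpha_i,\beta_j>0.
\]
Here $x_i,z_j\in\Z^n$ and $P[x_i]=P'[z_j]=1$, where $P$ and $P'$ are
perfect forms with minimum one. Put
\[
 a=\sum_i\alpha_i,\qquad b=\sum_j\beta_j,\qquad
 y_j=Q[z_j],\qquad y=y_{j_0}=\min_jy_j.
\]
Then $a=\tr(PQ)=\sum\beta_jy_j\ge by$. Lemma~\ref{lem:trace} gives
$b=\tr(PP')\ge n/c_n>2$.

Fix $i$. Since $\sum_j\beta_j(x_i\cdot z_j)^2=1$ and the inner products
are integers, the indices $j$ with $x_i\cdot z_j=0$ have total
$\beta$-weight at least $b-1$. Let $\mu_i$ be the least $y_j$ among them.
Then
\[
 a-by=\sum_j\beta_j(y_j-y)\ge(b-1)(\mu_i-y)\ge\mu_i-y.
\]
We have $\mu_i=y$ unless $x_i\cdot z_{j_0}\ne0$. The indices $i$ with
$x_i\cdot z_{j_0}\ne0$ have total $\alpha$-weight at most
$\sum_i\alpha_i(x_i\cdot z_{j_0})^2=y\le a/b$. Hence
\begin{equation}\label{eq:count}
 \sum_i\alpha_i\mu_i\le ay+\frac ab(a-by)=\frac{a^2}b.
\end{equation}

Let $c=\min_i\mu_iQ^{-1}[x_i]$. By the definition of $\mu_i$, this number
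equals $|v|^2|w|^2$ for an orthogonal pair of nonzero vectors $v\in L$
and $w\in L^*$. The Cauchy--Schwarz inequality and \eqref{eq:count} give
\[
 n=\sum_i\alpha_iQ^{-1}[x_i]\ge c\sum_i\frac{\alpha_i}{\mu_i}
 \ge\frac{ca^2}{\sum_i\alpha_i\mu_i}\ge cb.
\]
Thus $c\le n/b\le c_n$.
\end{proof}

We next pass to lower dimensions. The case $a=b$ of \eqref{eq:product}
below is known; see \cite[Section~2.8]{Mar} and~\cite{SWO}.

\begin{lemma}[Descent inequalities]\label{lem:descent}
Let $L$ have rank $n\ge4$. If $v\in L$ and $w\in L^*$ are nonzero and
orthogonal, then
\begin{equation}\label{eq:flag}
 d_2(L)\,d_2(L^*)\le(\gamma'_{n-2})^2\,|v|^2|w|^2.
\end{equation}
For positive integers $a,b$ with $a+b<n$,
\begin{equation}\label{eq:mixed}
 d_{a+b}(L)\,d_b(L^*)\le(\gamma'_{n-a,b})^2\,d_a(L),
\end{equation}
and consequently
\begin{equation}\label{eq:product}
 \gamma'_{n,a+b}(L)\le\gamma'_{n-a,b}\,\gamma'_{n-b,a}.
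\end{equation}
Equality in \eqref{eq:product} forces equality in \eqref{eq:mixed} for
both $L$ and $L^*$.
\end{lemma}
\begin{proof}
For \eqref{eq:flag}, we may take $v$ and $w$ primitive. The lattice
$N=(L\cap w^\perp)/\Z v$ has rank $n-2$, and its dual is
$(L^*/\Z w)\cap v^\perp$. Lifting shortest vectors of $N$ and $N^*$ gives
$d_2(L)\le|v|^2d_1(N)$ and $d_2(L^*)\le|w|^2d_1(N^*)$.
Their product yields \eqref{eq:flag}.

For \eqref{eq:mixed}, choose $M\subset L$ of rank $a$ with
$\det M=d_a(L)$; it is primitive. Then $d_{a+b}(L)\le d_a(L)d_b(L/M)$.
Also $d_b(L^*)\le d_b((L/M)^*)$, because $(L/M)^*\subset L^*$.
Multiplying these two inequalities gives \eqref{eq:mixed}.

Finally, multiply the four instances of \eqref{eq:mixed} obtained by
exchanging $a$ with $b$ and $L$ with $L^*$. The factors $d_a$ and $d_b$
of both lattices cancel, leaving the fourth power of \eqref{eq:product}.
Equality in the product requires equality in each factor.
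\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BM}]
The lower bounds were checked in Subsection~\ref{subsec:prelim}.
Theorem~\ref{thm:pair}, \eqref{eq:flag} and \eqref{eq:known} give
\[
 (\gamma'_{5,2})^2\le\tfrac32\cdot2=3,\qquad
 (\gamma'_{7,2})^2\le2\cdot3=6.
\]
By \eqref{eq:product}, $\gamma'_{6,2}\le(\gamma_4')^2=2$, with equality
for $E_6$. A second application, with $(a,b)=(1,2)$, gives
\begin{equation}\label{eq:73}
 \gamma'_{7,3}\le\gamma'_{6,2}\,\gamma'_5=2\sqrt2.
\end{equation}
Lastly, $\gamma'_{6,3}(L)=\gamma_{6,3}(L)$ by \eqref{eq:duality}, so
Theorem~\ref{thm:six} gives $\gamma'_{6,3}$.
\end{proof}

\section{Global comparison and proof of the theorem in dimension seven}
\label{sec:seven}
We now show that the second alternative of Theorem~\ref{thm:local}
contains no competitor of $E_7$.

\begin{theorem}[Comparison on the root cone]\label{thm:cone}
If $A$ satisfies \eqref{eq:cone} with $n=7$, then
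\[
 \gamma_{7,2}(A^{1/2}E_7^*)<3\cdot2^{-2/7}.
\]
\end{theorem}

We argue by contradiction, so the three lemmas below assume that
\begin{equation}\label{eq:assume}
 L=A^{1/2}E_7^*,\qquad\gamma_{7,2}(L)\ge3\cdot2^{-2/7}.
\end{equation}
The first two use orthogonal pairs to bound the deformation. The third
uses sublattices of rank two to bound $\tr A$ from below.

In the hyperplane of $\R^8$ with coordinate sum zero, the shortest vectors
of $E_7^*$ are
\[
 \pm v_{ij},\qquad v_{ij}=e_i+e_j-\tfrac14(1,\ldots,1),\quad i<j.
\]
They have squared length $3/2$. For distinct $u,u'\in\U_7$ and for
$r\in\Rt_7$, we have $|u\cdot u'|=1/3$ and $(u\cdot r)^2\in\{0,1/3\}$.
Set $T_r=\{u\in\U_7:u\cdot r\ne0\}$. Lemma~\ref{lem:average} gives
\[
 \sum_u(u\cdot r)^2=4,\qquad
 \sum_u(u\cdot r)^2(u\cdot r')^2=\tfrac49\bigl(1+2(r\cdot r')^2\bigr).
\]
Since $(r\cdot r')^2\le1/4$ for distinct $r,r'\in\Rt_7$, it follows that
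\begin{equation}\label{eq:incidence}
 |T_r|=12,\qquad|T_r\cap T_{r'}|\le6\quad(r\ne r').
\end{equation}
In particular, each root is orthogonal to sixteen elements of $\U_7$.

Write $A=p(I+X)$ as in Lemma~\ref{lem:det}. We have $X\ne0$, because
$\gamma_{7,2}(E_7^*)=2^{9/7}<3\cdot2^{-2/7}$. The numbers
$\omega_r=\alpha_r/(7p)$ form a probability vector, and
\begin{equation}\label{eq:omega}
 I+X=7\sum_{r\in\Rt_7}\omega_r\,rr^T.
\end{equation}
For $u\in\U_7$ put $\xi_u=X[u]$. These numbers have sum zero. Define
\[
 m=\max_u\xi_u,\qquad g=-\min_u\xi_u,\qquad
 \Delta=\sum_{\xi_u>0}\xi_u=\sum_{\xi_u<0}|\xi_u|,\qquad
 s=(\tr X^2)^{1/2}.
\]
By \eqref{eq:design},
\begin{equation}\label{eq:expand}
 X=\frac98\sum_u\xi_u\,uu^T,\qquad
 s^2=\frac98\sum_u\xi_u^2\le\frac98\Delta(m+g).
\end{equation}

\begin{lemma}[A weighted bound for orthogonal pairs]\label{lem:mu}
Let $\mu_r=\min\{\xi_u:u\in\U_7,\ u\cdot r=0\}$. Then
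\[
 \sum_{r\in\Rt_7}\omega_r\mu_r\ge-\eps,\qquad
 \eps=1-\frac{3^{5/2}}{16}<0.02573.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:section} and $\gamma_{5,2}=2^{4/5}$, we have
$d_5(L)\ge d_2(L)^{5/2}/4$. Therefore
\[
 d_2(L)d_2(L^*)=\frac{d_2(L)d_5(L)}{\det L}
 \ge\frac14\gamma_{7,2}(L)^{7/2}\ge\frac{3^{7/2}}8.
\]
If $u\cdot r=0$, the vectors $\sqrt{3/2}\,A^{1/2}u\in L$ and
$\sqrt2\,A^{-1/2}r\in L^*$ are orthogonal. Since $(\gamma_5')^2=2$,
inequality \eqref{eq:flag} gives $A[u]A^{-1}[r]\ge1-\eps$. Choosing
$u$ to attain $\mu_r$ and summing over $r$, we obtain
\[
 1=\frac17\sum_r\alpha_rA^{-1}[r]
 \ge(1-\eps)\sum_r\frac{\omega_r}{1+\mu_r}
 \ge\frac{1-\eps}{1+\sum_r\omega_r\mu_r}.
\]
The last step is Jensen's inequality, with $1+\mu_r>0$.
\end{proof}

\begin{lemma}[The negative coordinates]\label{lem:negative}
One has $g<0.065$ and $\Delta<0.721$. Consequently,
\begin{equation}\label{eq:small}
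 s^2\le0.812\,(m+0.065),
\end{equation}
and every eigenvalue of $X$ exceeds $-1/3$.
\end{lemma}
\begin{proof}
Let $S=\{u\in\U_7:\xi_u<0\}$, which is nonempty. Evaluating
\eqref{eq:omega} at $u$ gives
$1+\xi_u=\frac73\sum_{r\cdot u\ne0}\omega_r$. Hence
\begin{equation}\label{eq:mass}
 \sum_{r\cdot u=0}\omega_r\ge\frac47\qquad(u\in S).
\end{equation}
Call $r$ \emph{exceptional} if $S\subset T_r$, and let $\omega_*$ be the
total weight of the exceptional roots. By \eqref{eq:mass},
$\omega_*\le3/7$. For an exceptional root, the sixteen numbers $\xi_u$
with $u\cdot r=0$ are nonnegative, so $\mu_r\le\Delta/16$. Every other
root has $\mu_r<0$. Apply \eqref{eq:mass} to a vector with $\xi_u=-g$.
Since $\Delta\le|S|g$, Lemma~\ref{lem:mu} gives
\begin{equation}\label{eq:gbound}
 \eps\ge\frac47g-\frac{\omega_*\Delta}{16}
 \ge\Bigl(\frac47-\frac{\omega_*|S|}{16}\Bigr)g.
\end{equation}
We claim that $g\le\frac52\eps$ and $\Delta\le28\eps$. There are three cases.

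If there is no exceptional root, \eqref{eq:gbound} gives
$g\le\frac74\eps$. Every root then satisfies
$-\mu_r\ge\frac1{16}\sum_{u\in S,\,u\cdot r=0}|\xi_u|$.
Summing with weights $\omega_r$ and using \eqref{eq:mass} gives
$\eps\ge\Delta/28$.

If there is an exceptional root and $|S|\le6$, then \eqref{eq:gbound}
gives $\eps\ge\frac{23}{56}g$. Thus $g\le\frac52\eps$ and
$\Delta\le6g\le15\eps$.

If there is an exceptional root $r$ and $|S|\ge7$, then $|S|\le12$ and
$r$ is unique, by \eqref{eq:incidence}. Formula \eqref{eq:stabilizer}
with $e=r$ and $\Pi=uu^T$, where $u\cdot r=0$, expresses $-X[r]/6$ as a
mean of nonnegative numbers. Hence \eqref{eq:omega} gives
$7\omega_*\le1+X[r]\le1$. Now \eqref{eq:gbound} gives
$\eps\ge\frac{13}{28}g$, so $g\le\frac52\eps$ and $\Delta\le12g\le26\eps$.

This proves the claim and the numerical bounds for $g$ and $\Delta$.
Inequality \eqref{eq:small} follows from \eqref{eq:expand}.

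Finally, $X\succeq-\frac98\sum_{u\in S}|\xi_u|uu^T$. The nonzero
eigenvalues of this sum are those of the matrix
$\bigl((u\cdot u')|\xi_{u'}|\bigr)_{u,u'\in S}$. Its absolute row sums
are $|\xi_u|+\frac13(\Delta-|\xi_u|)\le\frac13(2g+\Delta)$. Every
eigenvalue of $X$ is therefore at least $-\frac38(2g+\Delta)>-0.32$.
\end{proof}

\begin{lemma}[Planes spanned by shortest vectors]\label{lem:planes}
One has
\[
 7\log p\ge0.0328+\max\{0.328\,s,\ 0.486\,m\}.
\]
\end{lemma}
\begin{proof}
Let $\mathcal P$ be the set of orthogonal projectors onto planes spanned
by two elements of $\U_7$. It is invariant under $W(E_7)$. Put
\[
 \eta=-\frac12\min_{\Pi\in\mathcal P}\tr(X\Pi).
\]
Two independent shortest vectors of $E_7^*$ have Gram determinant $2$.
By the arithmetic--geometric mean inequality on their plane, their images
in $L$ have Gram determinant at most $2\bigl(\frac12\tr(A\Pi)\bigr)^2$.
Since $\det L=1/2$, assumption \eqref{eq:assume} gives
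\[
 3\cdot2^{-4/7}\le d_2(L)\le2p^2(1-\eta)^2.
\]
Here $1-\eta>0$. Taking logarithms and using $\log(1-\eta)\le-\eta$, we get
\begin{equation}\label{eq:eta}
 7\log p\ge\frac12\log\frac{3^7}{2^{11}}+7\eta\ge0.0328+7\eta.
\end{equation}

By \eqref{eq:stabilizer}, every $e\in\Rt_7\cup\U_7$ and every
$\Pi\in\mathcal P$ satisfy
\begin{equation}\label{eq:planeaverage}
 (7\Pi[e]-2)\,X[e]\ge-12\eta.
\end{equation}
For a root $r$, the value $\Pi[r]=1$ occurs: take an element of $T_r$ and
its reflection in $r$. The value $\Pi[r]=0$ also occurs: take two
elements outside $T_r$. Thus $-\frac{12}5\eta\le X[r]\le6\eta$, and in
particular $\eta\ge0$. Average
$(X[r]+\frac{12}5\eta)(6\eta-X[r])\ge0$ over $\Rt_7$. By
\eqref{eq:design}, this gives $\frac2{63}s^2\le\frac{72}5\eta^2$, and
hence $7\eta\ge0.328\,s$.

The unit vectors along $v_{12},v_{13},v_{14}$ have pairwise inner product
$1/3$. The projection of the first onto the plane of the other two has
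squared length $1/6$. By transitivity, the value $\Pi[u]=1/6$ occurs for
every $u\in\U_7$. Then \eqref{eq:planeaverage} gives
$\xi_u\le\frac{72}5\eta$, so $7\eta\ge\frac{35}{72}m\ge0.486\,m$.
Substituting both bounds in \eqref{eq:eta} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Assume \eqref{eq:assume}. All eigenvalues of $X$ exceed $-1/3$, so
Lemmas~\ref{lem:det} and~\ref{lem:planes} give
\[
 0.65\,s^2-0.328\,s-0.0328\ge0.
\]
The left-hand side is convex in $s$ and negative at $s=0$ and $s=0.58$.
Hence $s>0.58$, and \eqref{eq:small} gives $m>1/3$.

The largest eigenvalue satisfies $x_1\ge m>1/3$, so $\kappa(x_1)<0.42$.
Using \eqref{eq:logp} and \eqref{eq:small} again, we find
\[
 7\log p\le0.65\,s^2-0.23\,x_1^2\le0.528\,(m+0.065)-0.23\,m^2.
\]
Lemma~\ref{lem:planes} bounds the left-hand side below by
$0.0328+0.486\,m$. Therefore
\[
 0.23\,m^2\le0.042\,m+0.0016.
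\]
But $m>1/3$ gives $0.23\,m^2>0.076\,m>0.042\,m+0.011$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
Suppose that $\gamma_{7,2}(L)\ge3\cdot2^{-2/7}$. By \eqref{eq:hyperplane}
and $\gamma_{6,2}=3^{2/3}$,
\[
 \gamma(L^*)\ge\bigl(3^{1/3}\,2^{-2/7}\bigr)^3=\gamma(E_7^*).
\]
Theorems~\ref{thm:local} and~\ref{thm:cone} show that $L$ is similar to
$E_7$. This proves the assertions for $k=2$.

For $k=3$, let $L$ be any lattice of rank seven, scaled so that
$\det L=2$. By \eqref{eq:section} with $\gamma_{4,3}=\sqrt2$ and by
\eqref{eq:duality},
\[
 d_3(L)^4\le4\,d_4(L)^3=32\,d_3(L^*)^3.
\]
Together with \eqref{eq:73}, this gives
\[
 d_3(L)^7\le32\bigl(d_3(L)d_3(L^*)\bigr)^3\le32\cdot8^3=4^7.
\]
Thus $d_3(L)\le4$, which is the bound $\gamma_{7,3}(L)\le2^{11/7}$.

If equality holds, then $d_3(L)=4$ and $d_3(L^*)=2$. So
\eqref{eq:product} is an equality for $(a,b)=(1,2)$.
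Lemma~\ref{lem:descent} gives equality in \eqref{eq:mixed} for $L^*$,
namely $d_3(L^*)d_2(L)=4d_1(L^*)$. Hence
\[
 d_2(L)=2d_1(L^*)=d_6(L)\ge\frac3{16}\,d_3(L)^2=3,
\]
where the inequality is \eqref{eq:section} combined with
Theorem~\ref{thm:six}. Thus $\gamma_{7,2}(L)\ge3\cdot2^{-2/7}$, and the
first part shows that $L$ is similar to $E_7$.
\end{proof}

\appendix
\section{Proof of the five-dimensional estimate}\label{app:five}
We prove here the one entry of \eqref{eq:known} that is taken from a
preprint. The result is due to Li.

\begin{theorem}[Li~\cite{Li}]\label{thm:five}
Every lattice $L$ of rank five satisfies $\gamma_{5,2}(L)\le2^{4/5}$,
and $D_5^*$ attains this value.
\end{theorem}

Theorem~\ref{thm:pair}, whose proof uses only (V) and (P), reduces the
statement to an inequality in rank four. We prove that inequality by
projecting along a vector. The determinant bound \eqref{eq:simplex} is
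the ternary analogue of the tangent-simplex estimate at $A_4$ in
Luo--Wei~\cite[Section~2]{LW}, and it is proved in the same way.

Put $N(a,b)=a^2+ab+b^2$. For three points
$\theta,\theta',\theta''\in\R/\Z$, define
\[
 \sigma=\min\{N(t_1,t_2):t_1\equiv\theta'-\theta,\
 t_2\equiv\theta''-\theta'\pmod1\}.
\]
This does not depend on the order of the points, since
$2N(a,b)=a^2+b^2+(a+b)^2$.

\begin{lemma}[Four points on a circle]\label{lem:circle}
For any four points of $\R/\Z$, the values of $\sigma$ on the four
triples are each at most $1/3$, and their sum is at most $1$.
\end{lemma}
\begin{proof}
If a triple cuts the circle into arcs of lengths $a,b,c$, then $\sigma$ is
at most the value of $N$ on any two of them. Taking $c$ largest gives
$\sigma\le N(a,b)\le ab+bc+ca\le1/3$.

Let the four points cut out consecutive arcs $a_0,a_1,a_2,a_3$, with $a_0$
largest. The triples have arcs $(a_1,a_2,a_3+a_0)$, $(a_2,a_3,a_0+a_1)$,
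$(a_3,a_0,a_1+a_2)$ and $(a_1,a_0,a_2+a_3)$. For nonnegative arguments,
$N$ increases in each variable. Bounding the smaller of two arcs by a
weighted mean, we see that the sum is at most
\begin{multline*}
 F=N(a_1,a_2)+N(a_2,a_3)
 +N\bigl(a_3,\tfrac35a_0+\tfrac25(a_1+a_2)\bigr)\\
 +N\bigl(a_1,\tfrac35a_0+\tfrac25(a_2+a_3)\bigr).
\end{multline*}
The function $F$ is convex and symmetric in $a_1,a_3$. The vertices of the
polytope $\{0\le a_i\le a_0,\ \sum a_i=1\}$ are the uniform probability
vectors on the index sets containing $0$. Up to the symmetry, its values
there are
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
 \text{support}&\{0\}&\{0,1\}&\{0,2\}&\{0,1,2\}&\{0,1,3\}&\{0,1,2,3\}\\ \hline
 F&\frac{18}{25}&\frac{99}{100}&1&\frac{224}{225}&\frac89&\frac{23}{25}
\end{array}
\]
and so $F\le1$.
\end{proof}

\begin{lemma}[A bound in rank four]\label{lem:four}
Let $M$ have rank four and $d_2(M)\ge1$. Then $|v|^2\det M\ge1/2$ for every
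nonzero $v\in M$.
\end{lemma}
\begin{proof}
We may take $v$ primitive. Put $x=|v|^2$, and consider the form
$q(\bar u)=|v\wedge u|^2$ on $M/\Z v$. It has minimum at least one and
determinant $x^2\det M$. With $\delta=2x^2\det M$, we must show that
$\delta\ge x$. The values of $\gamma_3$ and $\gamma_{4,2}$ give
$\delta\ge1$ and $\delta\ge\frac89x^2$. It remains to exclude
\begin{equation}\label{eq:range}
 1<x<\tfrac98,\qquad\delta<x.
\end{equation}

Apply (V) and (P) to the dual of $q$. They identify $M/\Z v$ with the
lattice generated by the six edges $e=p_i-p_j$ of a regular tetrahedron
with unit edges, in such a way that $q=B[\,\cdot\,]$ and
$B^{-1}=\sum_e\alpha_eee^T$ with $\alpha_e\ge0$. This lattice has
determinant $1/2$, so $\det B=\delta$. Write $B[e]=1+b_e$, where
$b_e\ge0$, and put $h=\sum_eb_e$. We have
\begin{equation}\label{eq:Btrace}
 \tr B^{-1}=\sum_e\alpha_e\le\sum_e\alpha_eB[e]=3.
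\end{equation}

Let $\ell_0,\ldots,\ell_3$ be the linear parts of the barycentric
coordinates. They have squared length $3/2$ and pairwise inner product
$-1/2$. For $e=p_i-p_j$, the quadratic form $K_e=-\ell_i\ell_j$ equals one
on $e$ and zero on the other edges. Its eigenvalues are $1,0,-1/2$, and
$B=I+\sum_eb_eK_e$. If $0<h\le1/2$, then $B$ is a convex combination of
the matrices $I+hK_e$. Concavity of $\log\det$ gives
\begin{equation}\label{eq:simplex}
 \delta\ge(1+h)(1-h/2)\ge1+h/4,
\end{equation}
which also holds for $h=0$.

The concave function $t\mapsto\log\det(I+t(B-I))$ has derivative
$3-\tr B^{-1}\ge0$ at $t=1$, so it is nondecreasing on $[0,1]$. If
$h>1/2$, the preceding estimate at $t=1/(2h)$ would give $\delta\ge9/8$,
contrary to \eqref{eq:range}. Thus \eqref{eq:simplex} applies, and
\begin{equation}\label{eq:hbound}
 h\le4(x-1).
\end{equation}

The map $\bar u\mapsto(u\cdot v)/x$ is a homomorphism from $M/\Z v$ to
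$\R/\Z$. Its values at $p_i-p_0$ are four points of the circle. For a face
$f$ of the tetrahedron, let $\sigma_f$ be the value of $\sigma$ at its
vertices, and let $h_f$ be the sum of $b_e$ over its edges. Let $D_f$ be
the determinant of $q$ on the lattice spanned by those edges. If $\nu_f$
is the unit normal, then $D_f=\frac34\delta B^{-1}[\nu_f]$. Since
$\sum_f\nu_f\nu_f^T=\frac43I$, \eqref{eq:Btrace} gives
\[
 \sum_fD_f=\delta\tr B^{-1}\le3x,\qquad\sum_fh_f=2h.
\]

Let $\bar u_1=p_j-p_i$ and $\bar u_2=p_k-p_j$ be consecutive edges of $f$.
Choose lifts $u_1,u_2\in M$ whose components $t_1v,t_2v$ along $v$ satisfy
$N(t_1,t_2)=\sigma_f$. Splitting $u_1\wedge u_2$ orthogonally gives
\[
 1\le|u_1\wedge u_2|^2=\frac{D_f}{x^2}+B[t_1\bar u_2-t_2\bar u_1].
\]
In the metric of the tetrahedron, $t_1\bar u_2-t_2\bar u_1$ has squared
length $\sigma_f$. On the plane of $f$ we have $B\preceq(1+h_f)I$, because
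$K_e\preceq I$ and $K_e$ vanishes there unless $e$ is an edge of $f$.
Summing over the faces, and using Lemma~\ref{lem:circle} and
\eqref{eq:hbound}, we obtain
\[
 4\le\frac3x+\sum_f\sigma_f(1+h_f)\le\frac3x+1+\frac23h
 \le\frac3x+1+\frac83(x-1).
\]
As $x>1$, this says that $x\ge9/8$, contradicting \eqref{eq:range}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Scale $L$ so that $d_2(L)=1$. Take $v,w$ from Theorem~\ref{thm:pair}, with
$w$ primitive. The section $M=L\cap w^\perp$ contains $v$ and has
determinant $|w|^2\det L$. By Lemma~\ref{lem:four},
\[
 \tfrac12\le|v|^2\det M=|v|^2|w|^2\det L\le2\det L.
\]
Hence $\gamma_{5,2}(L)\le4^{2/5}$. Finally,
$\gamma_{5,2}(D_5^*)=\gamma_{5,3}(D_5)=4/4^{3/5}=4^{2/5}$.
\end{proof}

\end{document}
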